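\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tri}{{\triangle}}

\title{On the Completeness of the Tangent-Point Metric\\ on the Space of Embedded Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

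\begin{document}
\maketitle

\begin{abstract}
\noindent
D\"ohrer, Reiter, and Schumacher introduced a Riemannian metric on the embedded closed curves of class $H^s$, $s\in(3/2,2)$. They proved that it is smooth and strong, that its bounded sets are relatively weakly compact, that it is metrically and geodesically complete, and that it has a minimizing geodesic between any two curves in the same path component. We give a short, self-contained proof of all these statements. An algebraic identity shows that the metric controls the Lipschitz constant of a velocity field with respect to the distance of the ambient space. Hence a path of finite length changes all chords of a curve by bounded factors. No estimate for the tangent-point energy is needed.

\medskip\noindent
\textbf{MSC-2020 classification:} 58B20; 58D10; 58E10
\end{abstract}

\section{Introduction}

A closed wire can be bent and stretched, but it cannot pass through itself. To speak of the cheapest deformation of one such wire into another, one may equip the space of embeddings $\gamma\colon\T\to\R^m$, where $\T=\R/\mathbb{Z}$ and $m\ge2$, with a Riemannian metric. The metric should make it infinitely expensive for a curve to
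\begin{itemize}
\item[(a)] touch itself or pull a knotted arc tight;
\item[(b)] have its speed $|\gamma'|$ tend to zero or to infinity somewhere;
\item[(c)] lose its regularity or drift off to infinity.
\end{itemize}
D\"ohrer, Reiter, and Schumacher~\cite{DRS} constructed a metric $G$ that achieves this. The purpose of this paper is to give a simpler proof of their theorem. We exclude (a) and (b) together by following the logarithms of the chord lengths $|\gamma(y)-\gamma(x)|$ along a path. One more differential inequality then excludes~(c).

\subsection{Completeness and tangent-point energies}

The Hopf--Rinow theorem fails on Hilbert manifolds~\cite{At}, so its conclusions have to be checked for each metric. For Sobolev metrics on \emph{immersed} curves this was done by Bruveris, Michor, and Mumford~\cite{BMM} and by Bruveris~\cite{Br}; for completeness in fractional orders see~\cite{BHM}. Their method is to bound geometric quantities on metric balls by differential inequalities and then to apply the direct method. Bauer, Maor, and Wirth~\cite[Theorem~2.1]{BMW} turned it into an abstract criterion, and we follow this scheme, too. Maier~\cite{Ma} showed that a strong metric on a separable Hilbert manifold becomes complete, with minimizing geodesics, after a suitable conformal change. That result does not decide the question for a given metric.

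The metric $G$ is modeled on the tangent-point energies~\cite{GM,SM,Bl}, in the form introduced by Blatt and Reiter~\cite{BR}. The proof in~\cite{DRS}, the only one we know of, goes through such an energy~$E$. A formula for its first variation shows that $E$ is bounded on balls. The H\"older estimate for tangents and the distortion estimate from~\cite{BR}, together with a lower bound for $E$ due to Volkmann, then give embeddedness and a chain of norm equivalences. Lower semicontinuity of the path energy is obtained from a weak continuity analysis of the singular integrands, which involves integration by parts in time. None of these steps is needed below.

\subsection{Definition of the metric}

Fix $s\in(3/2,2)$. Let $\Emb$ be the set of injective immersions in $C^1=C^1(\T;\R^m)$, and let $\M=\Emb\cap H^s$, where $H^s=H^s(\T;\R^m)$. We write $\tri u=u(y)-u(x)$, and $|\cdot|$ is the Euclidean or the Frobenius norm. For $\gamma\in\Emb$ and $u\in C^1$ put
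\begin{gather*}
\dd\omega_\gamma=|\gamma'|\dd x,\qquad
L(\gamma)=\int_\T\dd\omega_\gamma,\qquad
\dd\mu_\gamma=\frac{\dd\omega_\gamma(x)\dd\omega_\gamma(y)}{|\tri\gamma|},\\
D_\gamma u=\frac{u'}{|\gamma'|},\qquad
\cD_\gamma u=\frac{u'\,\gamma'^{\top}}{|\gamma'|^2},\qquad
\cR_\gamma u(x,y)=\frac{\tri u-\cD_\gamma u(x)\,\tri\gamma}{|\tri\gamma|^s}.
\end{gather*}
The matrix $\cD_\gamma u$ satisfies $\cD_\gamma u\,\gamma'=u'$ and $|\cD_\gamma u|=|D_\gamma u|$. The metric of~\cite{DRS} is the symmetric bilinear form $G_\gamma$ on $T_\gamma\M=H^s$ with
\begin{equation}\label{eq:G}
G_\gamma(u,u)=2B^1_\gamma(u,u)+(2s+1)B^2_\gamma(u,u)+B^3_\gamma(u,u)
+\int_\T\bigl(|D_\gamma u|^2+|u|^2\bigr)\dd\omega_\gamma,
\end{equation}
where
\begin{gather*}
B^1_\gamma(u,u)=\iint_{\T^2}|\cR_\gamma u|^2\dd\mu_\gamma,\qquad
B^2_\gamma(u,u)=\iint_{\T^2}|\cR_\gamma\gamma|^2\,\frac{|\tri u|^2}{|\tri\gamma|^2}\dd\mu_\gamma,\\
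B^3_\gamma(u,u)=\iint_{\T^2}|\cR_\gamma\gamma|^2\bigl(|D_\gamma u(x)|^2+|D_\gamma u(y)|^2\bigr)\dd\mu_\gamma.
\end{gather*}
The tangent-point energy is $E(\gamma)=B^1_\gamma(\gamma,\gamma)$. We write $\|u\|_{G_\gamma}=G_\gamma(u,u)^{1/2}$ and denote the geodesic distance by $\varrho_G$. A set is \emph{$G$-bounded} if it lies in a ball $B_R(\gamma_0)=\{\gamma\in\M:\varrho_G(\gamma_0,\gamma)<R\}$ with $R<\infty$.

\subsection{Main results and outline of the paper}

\begin{theorem}[D\"ohrer--Reiter--Schumacher]\label{thm:main}
The set $\M$ is open in $H^s$, and $G$ and $E$ are smooth on $\M$. The metric $G$ is strong, i.e., each norm $\|\cdot\|_{G_\gamma}$ is equivalent to the norm of $H^s$. Moreover:
\begin{itemize}
\item[(i)] The weak $H^s$-closure of a $G$-bounded set is weakly compact and lies in $\M$.
\item[(ii)] $(\M,\varrho_G)$ is a complete extended metric space with the topology of $H^s$.
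\item[(iii)] The geodesic initial value problem has a unique solution for all times.
\item[(iv)] Any two curves in the same path component of $\M$ are joined by a length-minimizing geodesic.
\end{itemize}
\end{theorem}

Section~\ref{sec:prelim} recalls some facts about $H^s$. The core of the proof is Section~\ref{sec:geom}, where we show that
\begin{equation}\label{eq:key}
|u(y)-u(x)|\le C_s\,L(\gamma)^{s-3/2}\,\|u\|_{G_\gamma}\,|\gamma(y)-\gamma(x)|
\end{equation}
with a constant that depends only on $s$. The same quotient $|\tri u|/|\tri\gamma|$ is estimated in~\cite[Section~2.4]{DRS}, but there the bound is deduced from the distortion estimate and involves $E(\gamma)$. Since \eqref{eq:key} needs no prior control of the shape of $\gamma$, it can be used to \emph{produce} that control. We do so in Section~\ref{sec:metric}, after proving smoothness. Statements (i)--(iii) follow in Section~\ref{sec:complete}. In Section~\ref{sec:min} we prove~(iv), obtaining lower semicontinuity by cutting off the diagonal of~$\T^2$. Section~\ref{sec:shape} recovers the consequences for unparametrized curves.

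Several ingredients have precedents. Exchanging $x$ and $y$ in a tangent-point integrand in order to compare two tangents goes back to~\cite{Bl} and~\cite[Proposition~2.5]{BR}, and it is used in~\cite[Section~4.1]{DRS}. The arguments in~\cite{BR,DRS} work only on arcs along which the tangent turns little, whereas our identity holds for all pairs of points. The averaging in Lemma~\ref{lem:lip} is of Morrey--Campanato type; compare the treatment of Whitney jets by Jonsson and Wallin~\cite{JW}. That Lipschitz velocity fields generate bi-Lipschitz motions is familiar from diffeomorphic matching~\cite{Yo}. Our proof of smoothness is a variant of those in~\cite[Section~3.3]{DRS} and~\cite{DF}, and truncation is a standard way to obtain lower semicontinuity.

\section{Preliminaries}\label{sec:prelim}

Let $\varrho_\T$ be the distance on $\T$. For a function $f$ on $\T$ with values in a Euclidean space, put
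\[
[f]^2=\iint_{\T^2}\frac{|\tri f|^2}{\varrho_\T(x,y)^{2s-1}}\dd x\dd y .
\]
The Hilbert space $H^s$ has the norm $\|u\|_{H^s}^2=\|u\|_{L^2}^2+\|u'\|_{L^2}^2+[u']^2$. The triangle inequality gives
\begin{equation}\label{eq:product}
[fg]\le[f]\,\|g\|_{L^\infty}+\|f\|_{L^\infty}[g].
\end{equation}
We often write $y=x+h$ with $(x,h)\in Q=\T\times[-\frac12,\frac12]$, and we define
\[
\delta u(x,h)=\int_0^1u'(x+\theta h)\dd\theta,\qquad
Tu(x,h)=\frac{\tri u-h\,u'(x)}{|h|^{s+1/2}}.
\]
Constants called $C_s$ depend only on $s$ and may change from line to line.

\begin{lemma}\label{lem:sobolev}
Every continuous $f$ satisfies $|\tri f|\le C_s[f]$. The space $H^s$ embeds compactly into $C^1$, and $T\colon H^s\to L^2(Q;\R^m)$ is bounded.
\end{lemma}

\begin{proof}
Parseval's identity and the substitution $\theta=kh$ give
\[
[f]^2=\sum_{k\ne0}|k|^{2s-2}|\hat f_k|^2\int_{-|k|/2}^{|k|/2}\frac{|e^{2\pi i\theta}-1|^2}{|\theta|^{2s-1}}\dd\theta,
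\]
and these integrals lie between two positive constants. By the Cauchy--Schwarz inequality, $\sum_{|k|\ge N}|\hat f_k|\le C_sN^{3/2-s}[f]$ for $N\ge1$. The case $N=1$ is the first claim. Taking $f=u'$ shows that the Fourier truncations converge in operator norm to the inclusion $H^s\to C^1$, which is therefore compact. In the same way,
\[
\|Tu\|_{L^2}^2\le\sum_k|k|^{2s}|\hat u_k|^2\int_\R\frac{|e^{2\pi i\theta}-1-2\pi i\theta|^2}{|\theta|^{2s+1}}\dd\theta\le C_s[u']^2,
\]
the integral being finite because $1<s<2$.
\end{proof}

The operator $\delta\colon C^1\to C^0(Q;\R^m)$ is bounded, with $h\,\delta u=\tri u$ and $\delta u(x,0)=u'(x)$. So $\gamma\in C^1$ lies in $\Emb$ if and only if $\delta\gamma$ has no zero on the compact set $Q$. Consequently, $\Emb$ is open in $C^1$, the set $\M$ is open in $H^s$, and every $\gamma\in\Emb$ is bi-Lipschitz.

\section{Geometric inequalities}\label{sec:geom}

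We compare the tangential derivative $\cD_\gamma u$ with its analogue along a secant. For $\gamma\in\Emb$ and $u\in C^1$ define
\[
\cS_\gamma u(x,y)=\frac{\tri u\,\tri\gamma^{\top}}{|\tri\gamma|^2},\qquad
J_\gamma(u)^2=\iint_{\T^2}\frac{|\cD_\gamma u(x)-\cS_\gamma u(x,y)|^2}{|\tri\gamma|^{2s-1}}\dd\omega_\gamma(x)\dd\omega_\gamma(y).
\]
The matrix $\cS_\gamma u$ has norm $|\tri u|/|\tri\gamma|$ and does not change when $x$ and $y$ are exchanged. Inserting it between $\cD_\gamma u(x)$ and $\cD_\gamma u(y)$, we find
\begin{equation}\label{eq:gagliardo}
\iint_{\T^2}\frac{|\cD_\gamma u(y)-\cD_\gamma u(x)|^2}{|\tri\gamma|^{2s-1}}\dd\omega_\gamma(x)\dd\omega_\gamma(y)\le4\,J_\gamma(u)^2 .
\end{equation}

\begin{lemma}[Secant identity]\label{lem:secant}
For $\gamma\in\Emb$, $u\in C^1$, and $x\ne y$ we have
\[
\frac{|\cD_\gamma u(x)-\cS_\gamma u(x,y)|^2}{|\tri\gamma|^{2s-2}}
=|\cR_\gamma u(x,y)|^2+|\cR_\gamma\gamma(x,y)|^2\,|D_\gamma u(x)|^2 .
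\]
In particular, $J_\gamma(u)^2\le B^1_\gamma(u,u)+B^3_\gamma(u,u)\le G_\gamma(u,u)$.
\end{lemma}

\begin{proof}
Consider the unit vectors $\tau=D_\gamma\gamma(x)$ and $e=\tri\gamma/|\tri\gamma|$. Put $c=\langle\tau,e\rangle$, $a=D_\gamma u(x)$, and $b=\tri u/|\tri\gamma|$. Then $\cD_\gamma u(x)-\cS_\gamma u(x,y)=a\tau^\top-be^\top$, and
\[
|a\tau^\top-be^\top|^2=|a|^2-2c\langle a,b\rangle+|b|^2=|b-ca|^2+|e-c\tau|^2\,|a|^2 .
\]
Since $b-ca=|\tri\gamma|^{s-1}\cR_\gamma u$ and $e-c\tau=|\tri\gamma|^{s-1}\cR_\gamma\gamma$, this is the identity. Integration against $\mu_\gamma$ gives the inequality.
\end{proof}

Together with the next lemma, this proves~\eqref{eq:key}.

\begin{lemma}[Lipschitz estimate]\label{lem:lip}
For $\gamma\in\Emb$, $u\in C^1$, and $x\ne y$, both $|\cD_\gamma u(x)|$ and $|\tri u|/|\tri\gamma|$ are at most $C_s\,L(\gamma)^{s-3/2}J_\gamma(u)$.
\end{lemma}

\begin{proof}
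The claim is unaffected if we compose $\gamma$ and $u$ with the same $C^1$-diffeomorphism of $\T$. It is also unaffected if we multiply both by $\lambda>0$, since this multiplies $J_\gamma(u)$ by $\lambda^{3/2-s}$. So we may assume that $|\gamma'|=1$ on $\T$ and that $J=J_\gamma(u)$ is finite. Then $|\tri\gamma|\le\varrho_\T(x,y)$, and \eqref{eq:gagliardo} yields $[\cD_\gamma u]\le2J$.

Given $x$, let $z$ be a point at which $\langle\gamma(\cdot),\gamma'(x)\rangle$ is maximal. Then $\gamma'(z)\perp\gamma'(x)$, so $\cD_\gamma u(z)\,\gamma'(x)=0$. By Lemma~\ref{lem:sobolev},
\[
|\cD_\gamma u(x)|=|u'(x)|=\bigl|\bigl(\cD_\gamma u(x)-\cD_\gamma u(z)\bigr)\gamma'(x)\bigr|\le C_sJ .
\]
This is the first claim: $K=\|u'\|_{L^\infty}$ satisfies $K\le C_sJ$.

Now let $d=|\gamma(y)-\gamma(x)|\in(0,\frac12]$. The square $[x,x+d]\times[y,y+d]\subset\T^2$ has area $d^2$, and $|\tri\gamma|\le3d$ on it. By the definition of $J$, it contains a point $(\tilde x,\tilde y)$ with $\tilde x\ne\tilde y$ and
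\[
|\cD_\gamma u(\tilde x)-\cS_\gamma u(\tilde x,\tilde y)|^2\le d^{-2}(3d)^{2s-1}J^2\le27J^2 .
\]
Here we used $0<2s-3<1$. Thus $|\cS_\gamma u(\tilde x,\tilde y)|\le K+6J$, and
\[
|u(y)-u(x)|\le2dK+|u(\tilde y)-u(\tilde x)|\le2dK+3d\,(K+6J)\le C_sJd.\qedhere
\]
\end{proof}

\section{The metric}\label{sec:metric}

\subsection{Smoothness}

For $0<\varepsilon<\frac12$, let $G^\varepsilon$ be defined like $G$, but with all double integrals restricted to $\{\varrho_\T(x,y)\ge\varepsilon\}$. By monotone convergence, $0\le G^\varepsilon_\gamma(u,u)\nearrow G_\gamma(u,u)$ as $\varepsilon\searrow0$.

\begin{theorem}\label{thm:smooth}
The map $\gamma\mapsto G_\gamma$ is smooth from $\M$ to the Banach space of bounded bilinear forms on $H^s$, and $E$ is smooth on $\M$. Each map $\gamma\mapsto G^\varepsilon_\gamma$ is smooth from $\Emb\subset C^1$ to the Banach space of bounded bilinear forms on~$C^1$.
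\end{theorem}

\begin{proof}
Put $N_\gamma u=Tu-\cD_\gamma u(x)\,T\gamma$ and $w_\gamma=|\gamma'(x)|\,|\gamma'(y)|\,|\delta\gamma|^{-2s-1}$. Because $\cD_\gamma u\,\gamma'=u'$, the numerator of $\cR_\gamma u$ equals $|h|^{s+1/2}N_\gamma u$. Hence $E(\gamma)=\iint_Q|N_\gamma\gamma|^2w_\gamma\dd x\dd h$, and the first three terms of \eqref{eq:G} add up to
\[
\iint_Q\biggl(2|N_\gamma u|^2+|N_\gamma\gamma|^2\Bigl((2s+1)\frac{|\delta u|^2}{|\delta\gamma|^2}
+\frac{|u'(x)|^2}{|\gamma'(x)|^2}+\frac{|u'(y)|^2}{|\gamma'(y)|^2}\Bigr)\biggr)w_\gamma\dd x\dd h .
\]
The functions $|\gamma'(x)|^2$, $|\gamma'(y)|^2$, and $|\delta\gamma|^2$ are positive elements of the Banach algebra $C^0(Q)$ that depend quadratically on $\gamma\in\Emb$. By the binomial series, their real powers depend smoothly on $\gamma$. All other operations above, and in the last term of \eqref{eq:G}, are bounded and multilinear: the operators $T\colon H^s\to L^2$ and $\delta$, the maps $u\mapsto u'(x)$ and $u\mapsto u'(y)$, the products $C^0\times C^0\to C^0$, $C^0\times L^2\to L^2$, and $L^2\times L^2\to L^1$, and integration. This proves the claims for $G$ and $E$. On $Q\cap\{|h|\ge\varepsilon\}$ the operator $T$ is bounded from $C^1$ to $L^2$, so the same argument applies to $G^\varepsilon$.
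\end{proof}

\subsection{Geodesic distance}

Let $I=[0,1]$. A \emph{path} is a continuous map $\Gamma\colon I\to\M$ of class $H^1(I;H^s)$. Its length and its energy are
\[
\cL(\Gamma)=\int_0^1\|\dot\Gamma\|_{G_\Gamma}\dd t,\qquad
\cE(\Gamma)=\frac12\int_0^1\|\dot\Gamma\|_{G_\Gamma}^2\dd t .
\]
The distance $\varrho_G(\gamma_0,\gamma_1)$ is the infimum of $\cL$ over all $C^1$-paths from $\gamma_0$ to $\gamma_1$. Since $\M$ is open and $G$ is continuous, every path is an $H^1$-limit of $C^1$-paths with the same end points, and the lengths converge. Thus $\varrho_G$ is finite on path components, it satisfies the triangle inequality, and every path obeys
\begin{equation}\label{eq:LE}
\varrho_G(\Gamma(0),\Gamma(1))^2\le\cL(\Gamma)^2\le2\,\cE(\Gamma).
\end{equation}

\subsection{Bounds on balls}

\begin{theorem}\label{thm:bounds}
For $\gamma_0\in\M$ and $0<R<\infty$ there is a constant $C$ such that all $\gamma\in B_R(\gamma_0)$, $x,y\in\T$, and $u\in H^s$ satisfy
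\begin{gather}
C^{-1}\varrho_\T(x,y)\le|\gamma(y)-\gamma(x)|\le C\varrho_\T(x,y),\label{eq:chord}\\
\|\gamma\|_{H^s}\le C,\qquad\|u\|_{H^s}\le C\,\|u\|_{G_\gamma}.\label{eq:norm}
\end{gather}
In particular, $G$ is a strong Riemannian metric.
\end{theorem}

\begin{proof}
We let $C$ denote constants that depend only on $s$, $\gamma_0$, and $R$. Choose a $C^1$-path $\Gamma$ from $\gamma_0$ to $\gamma$ with $\cL(\Gamma)<R$. It stays in $B_R(\gamma_0)$. By the Cauchy--Schwarz inequality,
\[
\Bigl|\frac{\mathrm d}{\mathrm dt}L(\Gamma)\Bigr|\le\int_\T|D_\Gamma\dot\Gamma|\dd\omega_\Gamma\le\sqrt{L(\Gamma)}\,\|\dot\Gamma\|_{G_\Gamma}.
\]
Hence $\sqrt L\le\sqrt{L(\gamma_0)}+R/2$ on the ball. Now \eqref{eq:key} gives, for $x\ne y$,
\[
\Bigl|\frac{\mathrm d}{\mathrm dt}\log|\tri\Gamma|\Bigr|\le\frac{|\tri\dot\Gamma|}{|\tri\Gamma|}\le C\,\|\dot\Gamma\|_{G_\Gamma}.
\]
So $e^{-CR}\le|\tri\gamma|/|\tri\gamma_0|\le e^{CR}$. As $\gamma_0$ is bi-Lipschitz, this proves \eqref{eq:chord}. Letting $y\to x$, we also get $C^{-1}\le|\gamma'|\le C$.

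With these bounds, the last term of \eqref{eq:G}, inequality \eqref{eq:gagliardo}, and Lemmas~\ref{lem:secant} and~\ref{lem:lip} yield
\[
\|u\|_{L^2}+\|u'\|_{L^2}+[\cD_\gamma u]+\|\cD_\gamma u\|_{L^\infty}\le C\,\|u\|_{G_\gamma}.
\]
Applying \eqref{eq:product} to $u'=\cD_\gamma u\,\gamma'$, we obtain
\begin{equation}\label{eq:linear}
\|u\|_{H^s}\le C\,(1+\|\gamma\|_{H^s})\,\|u\|_{G_\gamma}\qquad\text{for all }\gamma\in B_R(\gamma_0).
\end{equation}
For $u=\dot\Gamma$ this implies $\frac{\mathrm d}{\mathrm dt}\log(1+\|\Gamma\|_{H^s})\le C\|\dot\Gamma\|_{G_\Gamma}$. Integration gives the first half of \eqref{eq:norm}, and then \eqref{eq:linear} gives the second half. So $G_{\gamma_0}$ is coercive, and it is bounded by Theorem~\ref{thm:smooth}.
\end{proof}

\begin{corollary}\label{cor:topology}
On each $G$-bounded set we have $\|\gamma-\eta\|_{H^s}\le C\varrho_G(\gamma,\eta)$ for some constant $C$. Moreover, $\varrho_G$ is an extended metric that induces the topology of $H^s$.
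\end{corollary}

\begin{proof}
For $\gamma,\eta\in B_R(\gamma_0)$ it suffices to consider paths between them of length less than $2R$. These stay in $B_{3R}(\gamma_0)$, and integrating \eqref{eq:norm} along them proves the inequality. Conversely, if $\gamma_n\to\gamma\in\M$ in $H^s$, then the segments from $\gamma$ to $\gamma_n$ eventually lie in $\M$. Their lengths tend to zero because $G$ is bounded near $\gamma$.
\end{proof}

\section{Completeness properties}\label{sec:complete}

\subsection{Banach--Alaoglu property}

\begin{theorem}\label{thm:compact}
Every $G$-bounded set lies in a set $\K\subset\M$ that is weakly compact in $H^s$ and compact in $C^1$.
\end{theorem}

\begin{proof}
With $C$ from Theorem~\ref{thm:bounds}, let $\K$ consist of all $\gamma\in H^s$ that satisfy \eqref{eq:chord} and $\|\gamma\|_{H^s}\le C$. By \eqref{eq:chord}, these curves are injective immersions. Point evaluations are weakly continuous, so $\K$ is a weakly closed subset of a closed ball in a Hilbert space. Thus it is weakly compact, and by Lemma~\ref{lem:sobolev} it is compact in $C^1$.
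\end{proof}

\subsection{Metric completeness}

\begin{theorem}\label{thm:metric}
The space $(\M,\varrho_G)$ is complete.
\end{theorem}

\begin{proof}
A Cauchy sequence has a $G$-bounded tail, so it converges in $H^s$ by Corollary~\ref{cor:topology}. The limit lies in $\M$ by Theorem~\ref{thm:compact}. By Corollary~\ref{cor:topology} again, the sequence converges with respect to $\varrho_G$.
\end{proof}

\subsection{Geodesic completeness}

The geodesic equation reads
\begin{equation}\label{eq:geodesic}
\frac{\mathrm d}{\mathrm dt}\,G_\Gamma(\dot\Gamma,w)=\frac12\bigl(DG(\Gamma)\,w\bigr)(\dot\Gamma,\dot\Gamma)\qquad\text{for all }w\in H^s .
\end{equation}
Since $G$ is smooth and strong, it can be written as $\ddot\Gamma=-A_\Gamma(\dot\Gamma,\dot\Gamma)$, where $A$ is a smooth map from $\M$ to the bounded bilinear maps $H^s\times H^s\to H^s$. The Picard--Lindel\"of theorem provides unique smooth local solutions, and \eqref{eq:geodesic} implies that they have constant speed. The following argument is the standard one, cf.~\cite[VIII, Proposition~6.5]{La}.

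\begin{theorem}\label{thm:geodesic}
Every maximal solution of \eqref{eq:geodesic} is defined on $\R$.
\end{theorem}

\begin{proof}
By time reversal, it suffices to extend a solution $\Gamma$ on $[0,t_*)$, $t_*<\infty$, beyond $t_*$. Having constant speed, $\Gamma$ is Lipschitz with respect to $\varrho_G$. By Theorem~\ref{thm:metric} it extends continuously to $[0,t_*]$, so $A_\Gamma$ is bounded. By \eqref{eq:norm}, $\dot\Gamma$ is bounded in $H^s$. Hence $\ddot\Gamma$ is bounded, and $\dot\Gamma$ has a limit at $t_*$. The local solution with these limiting data extends $\Gamma$.
\end{proof}

\section{Minimizing geodesics}\label{sec:min}

\begin{theorem}\label{thm:min}
If $\gamma_0,\gamma_1\in\M$ lie in the same path component, then they are joined by a smooth geodesic of length $\varrho_G(\gamma_0,\gamma_1)$.
\end{theorem}

\begin{proof}
Let $d=\varrho_G(\gamma_0,\gamma_1)$. Lemma~\ref{lem:lsc} below, applied to a minimizing sequence, gives a path $\Gamma$ from $\gamma_0$ to $\gamma_1$ with $2\cE(\Gamma)\le d^2$. By \eqref{eq:LE}, it has length $d$ and minimizes $\cE$ among all paths with these end points. So its first variation vanishes, which is \eqref{eq:geodesic} in the weak sense. The right-hand side of \eqref{eq:geodesic} lies in $L^1(I;(H^s)')$, hence $G_\Gamma(\dot\Gamma,\cdot)$ is continuous. As $G$ is strong, $\dot\Gamma$ is continuous. Then the right-hand side is continuous, too, so $\Gamma$ is a $C^2$-solution of \eqref{eq:geodesic} and therefore smooth.
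\end{proof}

\begin{lemma}\label{lem:lsc}
Let $\Gamma_n$ be $C^1$-paths starting at $\gamma_0$ with $\cL(\Gamma_n)\to d<\infty$. After reparametrization in time, a subsequence converges in $C^0(I;C^1)$ to a path $\Gamma$ in $\M$ with $2\cE(\Gamma)\le d^2$.
\end{lemma}

\begin{proof}
Taking the normalized primitive of $\|\dot\Gamma_n\|_{G_{\Gamma_n}}+1/n$ as the new time variable, we arrange that $\|\dot\Gamma_n\|_{G_{\Gamma_n}}\le\cL(\Gamma_n)+1/n$. All $\Gamma_n(t)$ lie in one ball, and hence in a set $\K$ as in Theorem~\ref{thm:compact}. By \eqref{eq:norm}, the $\dot\Gamma_n(t)$ are uniformly bounded in $H^s$. By the Arzel\`a--Ascoli theorem and reflexivity, a subsequence converges in $C^0(I;C^1)$ and weakly in $H^1(I;H^s)$ to some $\Gamma\colon I\to\K\subset\M$.

Fix $\varepsilon\in(0,\frac12)$. By Theorem~\ref{thm:smooth}, $G^\varepsilon$ is uniformly continuous on the $C^1$-compact set $\K$. Hence $G^\varepsilon_{\Gamma_n(t)}\to G^\varepsilon_{\Gamma(t)}$ in norm, uniformly in $t$. The quadratic form $V\mapsto\int_0^1G^\varepsilon_\Gamma(V,V)\dd t$ is nonnegative and continuous on $L^2(I;H^s)$, and thus weakly lower semicontinuous. Therefore
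\[
\int_0^1G^\varepsilon_\Gamma(\dot\Gamma,\dot\Gamma)\dd t
\le\liminf_{n\to\infty}\int_0^1G^\varepsilon_\Gamma(\dot\Gamma_n,\dot\Gamma_n)\dd t
=\liminf_{n\to\infty}\int_0^1G^\varepsilon_{\Gamma_n}(\dot\Gamma_n,\dot\Gamma_n)\dd t\le d^2 ,
\]
where the last step uses $G^\varepsilon\le G$. Monotone convergence as $\varepsilon\searrow0$ gives the claim.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Of the term $B^2$ we have used only that it is nonnegative and that it and its truncations have the regularity stated in Theorem~\ref{thm:smooth}. So Theorem~\ref{thm:main} remains true if $B^2$ is deleted from \eqref{eq:G}. The other terms may be given arbitrary positive weights.
\end{remark}

\section{Shape space}\label{sec:shape}

For completeness we deduce the results on unparametrized curves, arguing as in \cite[Section~6]{Br} and \cite[Section~7]{DRS}. Let $\cG$ be the set of orientation-preserving $C^1$-diffeomorphisms $\varphi$ of $\T$ with $[\varphi']<\infty$. For continuous $f$, finiteness of $[f]$ is preserved under products, under Lipschitz maps of the range, and under $C^1$-diffeomorphisms of the domain. So by the chain rule, $\cG$ is a group that acts on $H^s$ by bounded linear maps $u\mapsto u\circ\varphi$. A change of variables shows that it acts on $(\M,G)$ by isometries. Let $\pi\colon\M\to\cB=\M/\cG$ be the quotient map, and put
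\[
\varrho_\cB(\pi(\gamma),\pi(\eta))=\inf_{\varphi\in\cG}\varrho_G(\gamma,\eta\circ\varphi).
\]

\begin{theorem}
This infimum is attained. The space $(\cB,\varrho_\cB)$ is a complete extended metric space, and any two of its points at finite distance are joined by a minimizing geodesic.
\end{theorem}

\begin{proof}
We may assume that the infimum $d$ is finite. Apply Lemma~\ref{lem:lsc} to paths from $\gamma$ to $\eta\circ\varphi_n$ whose lengths tend to $d$. Along a subsequence, $\eta\circ\varphi_n$ converges in $C^1$ to some $\zeta\in\M$ with $\varrho_G(\gamma,\zeta)\le d$. Then $\varphi_n$ converges uniformly to the injective map $\varphi=\eta^{-1}\circ\zeta$, and $\varphi_n'=|(\eta\circ\varphi_n)'|/|\eta'\circ\varphi_n|$ converges uniformly to $|\zeta'|/|\eta'\circ\varphi|>0$. Hence $\varphi$ is a $C^1$-diffeomorphism with this derivative, and so $\varphi\in\cG$. Thus the infimum is attained, and $\varrho_\cB$ is definite.

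A Cauchy sequence in $\cB$ has a subsequence with summable consecutive distances. Choosing optimal representatives one after another lifts it to a Cauchy sequence in $\M$, which converges by Theorem~\ref{thm:metric}. Finally, let $\Gamma$ be a minimizing geodesic from $\gamma$ to $\zeta$. Then $\varrho_\cB(\pi(\Gamma(t_1)),\pi(\Gamma(t_2)))\le d\,|t_1-t_2|$. Equality holds for the two end points, and hence for all $t_1,t_2$ by the triangle inequality.
\end{proof}

\end{document}
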